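# Survival and algebraic decay in the cooperative branching-coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional system of Sturm and Swart in which particles perform coalescing random walks and neighboring pairs reproduce at rate $\lambda$. For every $\lambda$, we prove that survival implies a positive edge speed and a nontrivial upper invariant law. We also show that the process dies out at its critical point for survival. For $\lambda\le 9/5$, we show that the density and the survival probability decay as $t^{-1/2}$ and identify both constants. The order of decay was previously known for $\lambda<1/2$, and the critical point is numerically about $2.47$.

## 1. Introduction and main results

### 1.1. Definition of the model

The *cooperative branching-coalescent* [SS15] is a Markov process $(\eta_t)_{t\ge0}$ whose state is the set of occupied sites in $\mathbb Z$. Each particle jumps to each neighboring site at rate $1/2$ and merges with any particle it finds there. A *pair* is a set $\{i,i+1\}\subset\eta_t$. Each pair makes $i-1$ occupied at rate $\lambda/2$, and $i+2$ at the same rate.

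We construct the process from independent Poisson processes of jump arrows and branching arrows, one process for each of these transitions. We write $(\mathcal F_t)$ for their filtration and $\eta^A$ for the process started in $A$. The *walk* from a space-time point is the path that follows the jump arrows from there. Walks are rate one simple random walks, independent until they meet.

### 1.2. Basic facts

The construction is monotone in the initial state and in $\lambda$ [SS15, Lemmas 1 and 2]. In particular, a walk started at an occupied point stays inside the process. Put $\zeta_t:=\eta^{\{0,1\}}_t$ and
$$
\rho_t:=\mathbb P[0\in\eta^{\mathbb Z}_t],\qquad g_t:=\mathbb P[\{0,1\}\subset\eta^{\mathbb Z}_t],\qquad \psi_t:=\mathbb P[|\zeta_t|\ge2].
$$
These quantities are nonincreasing in $t$ and nondecreasing in $\lambda$. The limit $\theta(\lambda):=\lim_t\rho_t$ is the density of the upper invariant law. The limit $\psi(\lambda):=\lim_t\psi_t$ is the probability of *survival*, the event $\mathcal S$ that $|\zeta_t|\ge2$ for all $t$. The two critical points are
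$$
\lambda_{\rm c}:=\inf\{\lambda:\theta(\lambda)>0\},\qquad \lambda'_{\rm c}:=\inf\{\lambda:\psi(\lambda)>0\}.
$$
Sturm and Swart proved that both lie in $[1,\infty)$, and that $\rho_t$ and $\psi_t$ are of order $t^{-1/2}$ when $\lambda<1/2$ [SS15, Theorems 3 and 4]. Their simulations give $\lambda_{\rm c}\approx\lambda_{\rm c}'\approx2.47$.

Let $l_t:=\min\zeta_t$, $r_t:=\max\zeta_t$ and $w_t:=r_t-l_t$. Let $\Gamma_t$ count the births up to time $t$ that increase $w$. Until $w$ hits zero,
$$
w_t=1+B_t+\Gamma_t, \tag{1}
$$
where $B$ records the jumps of the two extreme particles. It steps up and down at rate one each, and we continue it independently after $w$ has hit zero. We set $\kappa(\lambda):=\mathbb E[\Gamma_\infty]$.

### 1.3. Main results

Our first result holds without any restriction on $\lambda$.

**Theorem 1 (Phase transition).** *Assume that $\psi(\lambda)>0$. Then:*

(a) *$\theta(\lambda)>0$.*

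(b) *There is a $v>0$ such that for each $A\subset\mathbb Z$, almost surely on the event that $|\eta^A_t|\ge2$ for all $t$,*
$$\liminf_{t\to\infty}t^{-1}\sup\eta^A_t\ge v .$$

(c) *$\psi(\lambda')>0$ for some $\lambda'<\lambda$.*

*Consequently, $\lambda_{\rm c}\le\lambda'_{\rm c}$ and $\psi(\lambda'_{\rm c})=0$.*

Part (b), with $A=-\mathbb N$, solves Problem (P3) of [SS15]. Their Problem (P2) asks whether $\lambda_{\rm c}=\lambda_{\rm c}'$, or at least for an inequality in one direction. Theorem 1 gives one of the two inequalities.

Our second result extends their decay theorem and makes it asymptotically exact.

**Theorem 2 (Decay rate).** *If $0\le\lambda\le9/5$, then $\kappa(\lambda)<\infty$ and, as $t\to\infty$,*
$$
\rho_t\sim\frac1{\sqrt{\pi t}},\qquad \psi_t\sim\frac{1+\kappa(\lambda)}{\sqrt{\pi t}},\qquad g_t=O(t^{-3/2}).
$$
*In particular, $9/5\le\lambda_{\rm c}\le\lambda'_{\rm c}$.*

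Thus branching does not affect the density to leading order. The number $9/5$ enters only when we verify the conditions of the following result.

**Theorem 3 (Criteria for decay).** *Let $\lambda\ge0$.*

(a) *$\lim_{t\to\infty}\sqrt{\pi t}\,\psi_t=1+\kappa(\lambda)$, whether this is finite or infinite.*

(b) *If $\int_0^\infty g_t\,dt<\infty$, then $\rho_t\sim1/\sqrt{\pi t}$.*

### 1.4. Discussion

Results like Theorem 1 go back to Bezuidenhout and Grimmett [BG90] for the contact process and Bezuidenhout and Gray [BG94] for attractive spin systems. Durrett [Dur26] recently adapted their method to processes in which $k$ adjacent particles reproduce and particles die but do not move. These proofs use positive correlations, which our process does not preserve [SS15, Section 1.2]. Campailla and Swart [CS26] prove sharpness of the phase transition for a class of additive systems, but our process is not additive. For a two-dimensional cooperative contact process, simulations suggest that the two critical points can differ [LS23].

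We keep the overall plan of [BG90], in which survival implies a finite-size condition and that condition allows a comparison with oriented percolation. Both steps are carried out differently, using the fact that single particles cannot die.

- A fast excursion of the edge leaves particles behind. They collide later, and each collision is a new chance for a fast excursion. Hence superdiffusive spreading at a single scale suffices for the comparison (Section 2.2).
- If a surviving process spread only diffusively, it would produce two well-separated groups of particles with probability bounded away from zero. Repeatedly restarting from the right-hand group creates a drift, which is a contradiction (Section 2.3). Here reflection symmetry replaces positive correlations.

Theorem 3(b) uses the classical empty interval method; see [DB88]. The Lyapunov function behind Theorem 2 refines the particle count of [SS15, Section 2.1]. It is in the spirit of the lower bounds of Ziezold and Grillenberger [ZG88] for the contact process.

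### 1.5. Open problems

The statement one would most like is that $\lambda_{\rm c}=\lambda'_{\rm c}$, with $t^{-1/2}$ decay for every $\lambda<\lambda_{\rm c}$. We do not prove this. Two things are missing.

1. The inequality $\lambda'_{\rm c}\le\lambda_{\rm c}$.
2. Decay for $9/5<\lambda<\lambda_{\rm c}$, which is the remaining part of Problem (P6) of [SS15]. By Theorem 3, it would suffice to show that $\kappa$ and $\int g_t\,dt$ are finite there.

## 2. Proof of the phase transition result

### 2.1. Preliminaries

Suppose a process contains a pair at a stopping time $\tau$. The process started at time $\tau$ from that pair alone, using the same arrows, is called a *trial*. It is contained in the original process, and given $\mathcal F_\tau$ it is a translate of a copy of $\zeta$. Its *age* is the time elapsed since $\tau$. It is *alive* as long as it has at least two particles.

We measure the spread of $\zeta$ by
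$$R_t:=\sup_{s\le t}\max\{r_s-1,\,-l_s\}.$$

**Lemma 4 (Growth on survival).** *Almost surely on $\mathcal S$, one has $|\zeta_t|\to\infty$. Moreover,*
$$\lim_{a\downarrow0}\limsup_{t\to\infty}\mathbb P[\mathcal S,\ w_t\le a\sqrt t]=0.$$

*Proof.* Start with $n\ge2$ particles. By recurrence a pair eventually forms, and until then the number of particles is constant. The next transition is then a coalescence with probability at least $1/(n(1+\lambda))$. So any state with at most $n$ particles is reduced to one particle with probability at least $(n(1+\lambda))^{-n}$. Lévy's zero-one law gives the first claim.

On $\mathcal S$, formula (1) gives $w_t\ge\max_{s\le t}(B_t-B_s)$. This maximum has the law of $\max_{s\le t}B_s$, which gives the second claim. ∎

### 2.2. A finite-size criterion

We use two standard facts.

- For each $q<1$ there is a $\delta>0$ such that every $7$-dependent family of Bernoulli variables on $\mathbb Z$ with means at least $1-\delta$ dominates an i.i.d. family with mean $q$ [Lig99, Theorem B26].
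- For $q$ close to one, in oriented site percolation with parameter $q$, the cluster of the origin is, with positive probability, infinite with a right edge of positive speed. When all even sites are initially wet, the probability that the origin is wet at time $2n$ stays bounded away from zero [Dur84].

We fix such a $q$ and $\delta$ for this subsection.

**Proposition 5 (Finite-size criterion).** *For each $p>0$ there is a $K<\infty$, not depending on $\lambda$, with the following property. Suppose that $\lambda>0$ and*
$$
\mathbb P[R_T\ge K\sqrt T]>p\quad\text{for some }T\ge1. \tag{2}
$$
*Then $\theta(\lambda)>0$, and $\mathbb P[\mathcal S,\ \liminf_t r_t/t\ge v]>0$ for some $v>0$.*

*Proof.* We use integers $m\ge1$, $k\ge3$ and $\ell\geq 1$, to be chosen below, and put
$$\varepsilon:=k^{-2/3},\qquad \gamma:=\varepsilon/(2m),\qquad L:=10(k+1)\ell .$$
Call a configuration *good at $y$* if it has a particle within distance $\ell/2$ of each of the $2k$ sites
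$$y+10j\ell,\qquad y+(10j+2)\ell\qquad(j=1,\dots,k).$$
Start from a configuration that is good at $0$, and select $2k$ such particles. We show that at time $\ell^2$ the process is likely to be good at both $-L$ and $L$.

*Step 1: collisions.* Let $\sigma_j$ be the first time that the walks of the two particles with index $j$ are adjacent. Set $\sigma_j:=\infty$ if one of them first leaves the interval $((10j-3)\ell,(10j+5)\ell)$. These intervals are disjoint, so the $\sigma_j$ are independent.

There is an absolute constant $c>0$ such that, for $\ell\ge\ell_0(\gamma)$,
$$
\mathbb P[\sigma_j\in I]\ge c\gamma\quad\text{for every interval $I\subset[\ell^2/2,\ell^2]$ of length $\gamma\ell^2$}. \tag{3}
$$
To see this, rescale space by $\ell$ and time by $\ell^2$. In the limit, the midpoint and the distance of the two walks are independent Brownian motions, and the distance starts in $[1,3]$. It suffices that the midpoint moves less than $1$ up to time $1$, and that the distance exits $(0,4)$ through $0$ during the rescaled interval. The density of this exit is positive and jointly continuous in time and starting point. It is therefore bounded below on $[1/2,1]\times[1,3]$, and (3) follows from the invariance principle.

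*Step 2: trials.* Assume for now that
$$
T\le\gamma\ell^2\qquad\text{and}\qquad 2L\le K\sqrt T. \tag{4}
$$
Divide $[(1-\varepsilon)\ell^2,\ell^2)$ into consecutive intervals $I_1,\dots,I_{2m}$ of length $\gamma\ell^2$. For $i=1,\dots,m$, start a trial from the colliding pair at the first $\sigma_j$ in $I_{2i-1}$, if there is one. Stop the trial at age $T$, or earlier if its spread reaches $2L$. By (4), each trial is over before the next one starts, and before time $\ell^2$. By (3), all $m$ trials are started except with probability at most $m(1-c\gamma)^k$.

By (2), (4) and symmetry, each trial has conditional probability at least $p/2$ of spreading a distance $2L$ to the right. It starts in $[0,L]$ and its right edge advances by unit steps, so it then visits every site of $[L,2L]$. Similarly, it visits every site of $[-L,0]$ with conditional probability at least $p/2$. Hence the probability that all trials are started but one of these two intervals is not covered is at most $2(1-p/2)^m$.

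*Step 3: the particles left behind.* Consider the $4k$ sites that occur in the definition of being good at $\pm L$. From each of them, follow the walk starting at the first time a trial visits it. The fourth moment of a walk at time $s\ge1$ is $3s^2+s\le4s^2$. By Doob's inequality, the walk moves more than $\ell/2$ within time $\varepsilon\ell^2$ with probability at most $64\varepsilon^2$.

We have thus found an event that forces the process to be good at $\pm L$ at time $\ell^2$. It depends only on the arrows in $[-3L,4L]\times(0,\ell^2]$, and it fails with probability at most
$$
m(1-c\gamma)^k+2(1-p/2)^m+256\,k^{-1/3}.
$$
Since $k\gamma=k^{1/3}/(2m)$, we can make this smaller than $\delta$ by choosing first $m$ and then $k$. Now put
$$M:=\max\{\ell_0(\gamma),\gamma^{-1/2}\},\qquad K:=20(k+1)(M+1),\qquad \ell:=\lceil M\sqrt T\rceil .$$
Then (4) holds, and $K$ depends only on $p$.

*Step 4: comparison.* Given $\mathcal F_{n\ell^2}$, the events just constructed at the locations $jL$ are $7$-dependent in $j$. At locations where the process is not good, we declare the event to occur. By induction on $n$, the sets
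$$\{j:\ j+n\text{ is even and }\eta_{n\ell^2}\text{ is good at }jL\}$$
dominate oriented percolation with parameter $q$.

Applied to $\eta^{\mathbb Z}$, this gives $\theta(\lambda)>0$. Since $\lambda>0$, the state $\zeta_1$ is good at $0$ with positive probability. Hence, with positive probability, $\zeta$ survives and $r_t$ grows linearly along the times $1+n\ell^2$. Between two such times, $r_t$ is bounded below by the walk of the rightmost particle. By Borel–Cantelli, the displacement of this walk is almost surely $o(n)$. ∎

### 2.3. Surviving processes are not diffusive

**Proposition 6 (Superdiffusive spread).** *If $\psi(\lambda)>0$, then the family $\{R_t/\sqrt t:t\ge1\}$ is not tight.*

We argue by contradiction. **Throughout this subsection, we assume that $\psi=\psi(\lambda)>0$ and that this family is tight.**

An *$(m,L)$-crowd* is a set of $m\geq2$ sites with diameter at most $L$. Lemma 4, tightness and the pigeonhole principle show that for all $m$ and all $\varepsilon>0$,
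$$
\mathbb P[\mathcal S,\ \zeta_t\text{ contains no $(m,\varepsilon\sqrt t)$-crowd}]\longrightarrow0\qquad(t\to\infty). \tag{5}
$$

Let $E_j(c,t)$ be the event that at some time before $t$, the process $\zeta$ contains a pair $\{x_0,x_0+1\}$ and sites $x_1,\dots,x_j$ such that $x_0,\dots,x_j$ have mutual distances at least $c\sqrt t$.

**Lemma 7 (Separated particles).** *For each $j\ge1$ there is a $c>0$ such that $\liminf_t\mathbb P[E_j(c,t)]>0$.*

*Proof.* We start with $j=1$. By Lemma 4 and (5), there is a $c_1>0$ such that for each $\varepsilon\in(0,c_1)$ and large $t$, the following has probability at least $2\psi/3$: the set $\zeta_{t/2}$ has width at least $10c_1\sqrt t$ and contains two particles within distance $\varepsilon\sqrt t$. One extreme particle is then at distance at least $4c_1\sqrt t$ from both.

During the next $\varepsilon t$ time units, the walks of the two close particles become adjacent with probability $1-O(\sqrt\varepsilon)$. With probability $1-O(\varepsilon/c_1^2)$, none of the three walks moves more than $c_1\sqrt t$. Taking $\varepsilon$ small gives
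$$
\mathbb P[E_1(c_1,t)]\ge\psi/2\quad\text{for large }t. \tag{6}
$$

Suppose the claim holds for $j$ with constant $c$. On $E_j(c,t/2)$, stop at the first time the required configuration appears. Start a trial from the pair and walks from $x_1,\dots,x_j$, and run them for time $\gamma t$, where $\gamma\le1/2$.

By (6), with conditional probability at least $\psi/2$, the trial produces a pair and a further particle at distance at least $c_1\sqrt{\gamma t}$. If $\gamma$ is small, tightness shows that with conditional probability at least $1-\psi/4$, neither the spread of the trial nor the displacement of any of the $j$ walks exceeds $c\sqrt t/5$. When both events occur, so does $E_{j+1}(c',t)$, with $c':=\min\{c_1\sqrt\gamma,\,c/4\}$. ∎

**Lemma 8 (Two crowds).** *There is a $c_*>0$ such that for all $m$ and all $\varepsilon>0$, the following holds for large $t$. With probability at least $c_*$, the set $\zeta_t$ contains two $(m,\varepsilon\sqrt t)$-crowds at distance at least $\sqrt t$.*

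*Proof.* All lower bounds in this proof are uniform in large $t$ and do not depend on $m$ or $\varepsilon$. Choose $K$ such that $\mathbb P[R_t\ge K\sqrt t]\le\psi/2$ for all $t\ge1$, and let
$$J:=[(K+3)\sqrt t,\,(K+4)\sqrt t].$$

By Lemma 7 with $j=3$ and tightness, there are $c,C>0$ such that, with probability bounded below, there is a stopping time before $t/4$ at which $\zeta$ has four particles in $[-C\sqrt t,C\sqrt t]$ with mutual distances at least $c\sqrt t$. By the invariance principle, with conditional probability bounded below, their walks are still distinct at time $t/2$, with two in $J$ and two in $-J$. Condition on $\mathcal F_{t/2}$ and on this event.

With probability bounded below, the two walks in $J$ become adjacent before time $3t/4$ without moving more than $\sqrt t$. Start a trial there. At time $t$, its age lies in $[t/4,t/2]$. By (5) and the choice of $K$, with probability at least $\psi/2-o(1)$, it stays to the right of $\sqrt t$ until time $t$ and then contains an $(m,\varepsilon\sqrt t)$-crowd.

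These events depend only on arrows on the positive half-line after time $t/2$. They are therefore independent of the corresponding events for the two walks in $-J$. ∎

Let $Q_T$ denote the law of $\zeta$ conditioned on $|\zeta_T|\ge2$. This law is invariant under the reflection $x\mapsto1-x$.

**Lemma 9 (Restart from a crowd).** *For all $\delta,T>0$ there are $m$ and $C$ with the following property. Let $A$ be an $(m,L)$-crowd. Then, with probability at least $1-\delta$, one can select a trial in $\eta^A$ that starts by time $CL^2$ and within distance $CL$ of $A$. The selection is made when this trial has age $T$. Given that a trial is selected, and given the history up to its start, it is a translate of a process with law $Q_T$.*

*Proof.* Let $\xi_t$ be the set of positions of the walks started from $A$. Let $\tau_1$ be the first time that $\xi$ contains a pair, and let $\tau_{i+1}$ be the first such time in $[\tau_i+T,\infty)$. At each finite $\tau_i$, start a trial from the leftmost pair of $\xi$. Choose $k$ with $(1-\psi)^k\le\delta/3$.

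Among $m$ particles there are $n$ with mutual distances at least $\lfloor m/n\rfloor$. For fixed $n$, the probability that $n$ distinct walks remain after time $T$ therefore tends to one as $m\to\infty$, uniformly in their positions. No walks are lost while waiting for a pair, and the wait is finite as long as two walks remain. Applying this $k$ times shows that $\mathbb P[\tau_k<\infty]\ge1-\delta/3$ for large $m$, uniformly in $A$.

All walks lie between the two extreme ones. So for large $C$, with probability at least $1-\delta/3$, they have all coalesced by time $CL^2$ and have stayed within distance $CL$ of $A$ until then. On this event, every trial satisfies the required bounds on its starting time and position.

Select the first of the first $k$ trials that is alive at age $T$, provided it satisfies those bounds. The probability that all $k$ trials are started and none is alive at age $T$ is at most $\delta/3$, so the selection succeeds with probability at least $1-\delta$. Finally, the event that trial $i$ is selected is the intersection of an event in $\mathcal F_{\tau_i}$ with the event that this trial is alive at age $T$. This gives the conditional law. ∎

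*Proof of Proposition 6.* Fix a large integer $N$ and put $\delta:=1/(30N)$. Choose, in this order:

- $T$ such that $Q_T[\mathcal S]\ge1-\delta$;
- $m$ and $C$ from Lemma 9;
- $\varepsilon>0$ such that $C\varepsilon^2\le1$ and $(C+1)\varepsilon<c_*/8$.

Let $t\ge T$ be large. Below, "crowd" means $(m,\varepsilon\sqrt t)$-crowd.

Let $X^-$ and $X^+$ be the smallest and largest sites that belong to a crowd in $\zeta_t$, measured from the point $1/2$. Set both to zero if there is no crowd. Write
$$X^+=S+D,\qquad S:=\tfrac12(X^++X^-),\qquad D:=\tfrac12(X^+-X^-)\ge0.$$
Under $Q_T$, the variable $S$ is symmetric. By Lemma 8 and (5), for large $t$,
$$
Q_T[D\ge\sqrt t/2]\ge c_*,\qquad Q_T[\zeta_t\text{ contains no crowd}]\le2\delta .
$$

Condition on $|\zeta_T|\ge2$, which has probability at least $\psi$, and take $\zeta$ itself as the first trial. When the current trial has age $t$, take a crowd in it that contains the site corresponding to $X^+$. Apply Lemma 9 to this crowd to obtain the next trial. Continue until $N$ trials have reached age $t$.

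This procedure fails with probability at most $3N\delta=1/10$. After a failure, we use independent auxiliary processes with law $Q_T$ in place of the remaining trials. The variables $(S_n,D_n)$, $n=1,\dots,N$, belonging to the successive trials are then i.i.d.

By symmetry, $\sum_nS_n\ge0$ with probability at least $1/2$. By comparison with a binomial variable, $\sum_nD_n\ge Nc_*\sqrt t/4$ with probability at least $9/10$, once $N$ exceeds a constant depending only on $c_*$. Each restart takes time at most $C\varepsilon^2t\le t$ and loses distance at most $(C+1)\varepsilon\sqrt t+1\le c_*\sqrt t/8$.

So with conditional probability at least $3/10$, the procedure succeeds and $\zeta$ reaches a site to the right of $Nc_*\sqrt t/8$ by time $2Nt$. For large $t$, this gives
$$
\mathbb P\Big[\frac{R_{2Nt}}{\sqrt{2Nt}}\ge\frac{c_*\sqrt N}{12}\Big]\ge\frac{3\psi}{10}.
$$
Since $N$ can be taken arbitrarily large, this contradicts tightness. ∎

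### 2.4. Proof of Theorem 1

Assume $\psi(\lambda)>0$, so that $\lambda>0$. By Proposition 6, there is a $p>0$ for which (2) holds for every $K$. Proposition 5 now gives (a).

For (b), let $v$ be as in Proposition 5 and let $E$ be the event that $\liminf_t t^{-1}\sup\eta^A_t\ge v$. A state with at least two particles almost surely produces a pair, from which we can start a trial. Hence, on $\{|\eta^A_s|\ge2\}$, the probability $\mathbb P[E\mid\mathcal F_s]$ is bounded below by a positive constant that does not depend on $s$. Lévy's zero-one law proves (b).

For (c), fix $p$, the corresponding $K$ from Proposition 5, and a $T$ for which (2) holds. The probability in (2) is continuous in $\lambda$. Indeed, when we lower $\lambda$ slightly by deleting branching arrows, the finite process is unlikely to meet a deleted arrow before time $T$. Thus (2) also holds for some $\lambda'\in(0,\lambda)$. Since $K$ does not depend on the branching rate, Proposition 5 gives $\psi(\lambda')>0$.

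Finally, (a) implies $\lambda_{\rm c}\le\lambda'_{\rm c}$, and (c) implies $\psi(\lambda'_{\rm c})=0$. ∎

## 3. Decay of the density and the survival probability

Let $B$ be the random walk from (1). For $n\ge0$, the reflection principle gives
$$
u_t(n):=\mathbb P[n+B_s>0\ \ \forall s\le t]=\mathbb P[-n<B_t\le n].
$$
Put $q_t:=2\mathbb P[B_t=0]$. The law of $B_t$ has its largest atom at zero, since its characteristic function is positive. Together with the local limit theorem, this gives, for each fixed $n\geq0$,
$$
0\le u_t(n+1)-u_t(n)\le q_t,\qquad u_t(n+1)-u_t(n)\sim q_t\sim\frac1{\sqrt{\pi t}}. \tag{7}
$$

### 3.1. The survival probability

*Proof of Theorem 3(a).* We have $\partial_tu_t(n)=u_t(n+1)+u_t(n-1)-2u_t(n)$ for $n\ge1$, and $u_t(0)=0$. By (1), the process $s\mapsto u_{t-s}(w_s)$ is therefore a martingale apart from the jumps caused by $\Gamma$. Hence
$$
\psi_t=u_t(1)+\mathbb E\int_{(0,t]}\big(u_{t-s}(w_{s-}+1)-u_{t-s}(w_{s-})\big)\,d\Gamma_s. \tag{8}
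$$
Fatou's lemma and (7) give $\liminf_t\sqrt{\pi t}\,\psi_t\ge1+\kappa$. This settles the case $\kappa=\infty$.

If $\kappa<\infty$, integrating (8) and using (7) gives
$$\int_0^T\psi_t\,dt\le(1+\kappa)\int_0^Tq_t\,dt.$$
Combined with the lower bound, this yields $\int_0^T\psi_t\,dt\sim2(1+\kappa)\sqrt{T/\pi}$. Since $\psi_t$ is monotone, the monotone density theorem [BGT87, Theorem 1.7.2] allows us to differentiate this asymptotic relation. ∎

### 3.2. The density

*Proof of Theorem 3(b).* For $n\ge1$, put
$$
e_t(n):=\mathbb P[\eta^{\mathbb Z}_t\cap[1,n]\ne\emptyset],\qquad b_t(n):=\mathbb P[\{-1,0\}\subset\eta^{\mathbb Z}_t,\ \eta^{\mathbb Z}_t\cap[1,n]=\emptyset],
$$
and let $e_t(0):=0$. An empty interval is filled by a jump or a birth across one of its ends. A nonempty interval is emptied when its only particle sits at an end and jumps out. By translation and reflection invariance,
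$$
\partial_te_t(n)=e_t(n+1)+e_t(n-1)-2e_t(n)+\lambda b_t(n),\qquad e_0(n)=1\qquad(n\ge1).
$$
Duhamel's formula gives $e_t(n)\ge u_t(n)$ and
$$
\rho_t=u_t(1)+\lambda\int_0^t\sum_{n\ge1}p_{t-s}(n)\,b_s(n)\,ds. \tag{9}
$$
Here $p_t(n):=\mathbb P[B_t=n-1]-\mathbb P[B_t=n+1]$ is the transition probability from $1$ to $n$ of the walk killed at zero. We have
$$\sum_{n\geq1}p_t(n)=u_t(1)\le q_t,\qquad b_s(n)\le\min\{g_s,\,1-u_s(n)\}.$$
It remains to show that the integral in (9) is $o(t^{-1/2})$.

Since $g$ is nonincreasing and integrable, $tg_t\to0$. The range $s\ge t/2$ therefore contributes at most $g_{t/2}\int_0^tq_s\,ds=o(t^{-1/2})$.

For $s\le t/2$, the integrand multiplied by $\sqrt t$ is bounded by a constant times $g_s$. For fixed $s$, this product tends to zero, because $\sqrt t\,p_{t-s}(n)\to0$ for each $n$, while $b_s(n)\to0$ as $n\to\infty$. Dominated convergence completes the proof. ∎

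### 3.3. A Lyapunov function

We treat $\eta^{\mathbb Z}$ and $\zeta$ together. Let $\alpha$ be a word of zeros and ones, with ones standing for occupied sites. For $\eta^{\mathbb Z}$, let $[\alpha]=[\alpha]_t$ be the probability of seeing $\alpha$ at a given location at time $t$. For $\zeta$, let it be the expected number of occurrences of $\alpha$. This is finite when $\alpha$ contains a one, since $|\zeta_t|$ is dominated by a Yule process.

In both cases, $[\alpha]$ is unchanged when $\alpha$ is reversed, and
$$
[\alpha0]=[\alpha]-[\alpha1],\qquad[0\alpha]=[\alpha]-[1\alpha]. \tag{10}
$$

**Lemma 10 (Total number of pairs).** *Let $\lambda=9/5$. For both processes and all $t\ge0$,*
$$\int_t^\infty[11]_s\,ds\le5624\,[1]_t .$$

*Proof.* Multiply all rates by ten, so that each jump has rate $5$ and each birth has rate $9$. A pair coalesces at rate $10$ and gives birth onto each vacant neighboring site at rate $9$. Thus
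$$
10\,\partial_t[1]=18[110]-10[11]=8[11]-18[111]. \tag{11}
$$

A word that begins and ends with a one is destroyed exactly when one of its particles jumps or one of its zeros is filled by a birth. The table below lists these losses in full. It also lists some of the gains, so that $10\,\partial_t[\alpha]$ is at least the listed gains minus the losses. Words are identified with their reversals.

| $\alpha$ | weight $a_\alpha$ | losses | gains |
|---|---|---|---|
| $111$ | $2000$ | $30[111]$ | $18[110]+28[1101]+18[11011]$ |
| $1111$ | $238$ | $40[1111]$ | $18[1110]+18[1101]+18[11011]+10[11101]+18[111011]$ |
| $11111$ | $83$ | $50[11111]$ | $18[11110]+18[11011]+18[11101]$ |
| $1101$ | $2150$ | $39[1101]+9[11011]$ | $10[1111]+5[1110]+5[1101]+5[10101]+14[11001]+9[110101]+9[110011]$ |
| $11011$ | $413$ | $58[11011]$ | $10[11111]+10[11101]$ |
| $11101$ | $312$ | $49[11101]+9[111011]$ | $10[11111]+5[11110]+5[11011]+9[01101]+9[11001]$ |
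| $10101$ | $521$ | $30[10101]+18[110101]$ | $20[11101]+10[01101]+10[11001]$ |
| $11001$ | $977$ | $39[11001]+9[110011]$ | $5[11101]+5[10101]+5[11011]+5[11010]$ |

As an example, consider $1101$. Its three particles jump at total rate $30$. Its zero is filled from the left at rate $9$, and also from the right at rate $9$ if the word continues as $11011$. It is created in the following ways:

- by a jump of the particle at the third site of $1111$ (rate $10$), $1110$ (rate $5$) or $1011$ (rate $5$);
- by a jump of the first particle of $10101$ (rate $5$);
- from $11001$, by a jump of the last particle (rate $5$) or a birth (rate $9$);
- by a birth in $110101$ or in $110011$ (rate $9$ each).

Now define
$$
\Phi_t:=4499\,[1]_t-\sum_\alpha a_\alpha[\alpha]_t .
$$
Using (10), (11) and the table, we bound $-10\,\partial_t\Phi_t$ from below by a linear combination of words with the following coefficients:
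$$
\begin{array}{ll}
[11]: & 18\cdot2000-8\cdot4499=8,\\
{}[111]: & 18\cdot4499-48\cdot2000+18\cdot238+5\cdot2150=16,\\
{}[1111]: & -58\cdot238+18\cdot83+5\cdot2150+5\cdot312=0,\\
{}[11111]: & -68\cdot83+10\cdot413+5\cdot312=46,\\
{}[1101]: & 28\cdot2000+18\cdot238-34\cdot2150+9\cdot312+10\cdot521+5\cdot977=87,\\
{}[11011]: & 18\cdot2000+18\cdot238+18\cdot83-9\cdot2150-58\cdot413+5\cdot312=34,\\
{}[11101]: & 10\cdot238+18\cdot83+10\cdot413-58\cdot312+10\cdot521+5\cdot977=3,\\
{}[10101]: & 5\cdot2150-30\cdot521+5\cdot977=5,\\
{}[11001]: & 14\cdot2150+9\cdot312+10\cdot521-39\cdot977=15,\\
{}[111011]: & 18\cdot238-9\cdot312=1476,\\
{}[110101]: & 9\cdot2150-18\cdot521=9972,\\
{}[110011]: & 9\cdot2150-9\cdot977=10557.
\end{array}
$$
All coefficients are nonnegative, so $\partial_t\Phi_t\le-\frac45[11]_t$.

Every word in the first column of the table begins with a one. The words that start at a given occupied site are prefixes of one another, so their total weight is at most $2150+413<4499$. Hence $0\le\Phi_t\le4499\,[1]_t$. Integrating the differential inequality proves the lemma. ∎

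### 3.4. Algebraic decay

*Proof of Theorem 2.* The quantities $[11]_t$ are nondecreasing in $\lambda$. By Lemma 10, they are therefore integrable for both processes whenever $\lambda\le9/5$.

For $\eta^{\mathbb Z}$, this says that $\int_0^\infty g_t\,dt<\infty$. For $\zeta$, each pair gives birth at rate at most $\lambda$, so
$$\kappa(\lambda)\le\lambda\int_0^\infty[11]_t\,dt<\infty.$$
Theorem 3 now gives the asymptotics of $\rho_t$ and $\psi_t$.

For $\lambda=9/5$, monotonicity of $g_t$ and Lemma 10 give
$$
\tfrac t2\,g_t\le\int_{t/2}^\infty g_s\,ds\le5624\,\rho_{t/2}=O(t^{-1/2}).
$$
Thus $g_t=O(t^{-3/2})$, and the same holds for smaller $\lambda$ by monotonicity. Finally, $\theta(9/5)=0$ gives $\lambda_{\rm c}\ge9/5$, and $\lambda_{\rm c}\le\lambda'_{\rm c}$ is part of Theorem 1. ∎
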